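# Eigenvalue Asymptotics for the Pauli Operator in a Magnetic Field of Variable Direction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain eigenvalue asymptotics for the Pauli operator in dimension three, and in all odd dimensions, when the magnetic lines are curved and the motion along them is not semiclassical. For every smooth field, zeros allowed, the strong-field counting function is the flux average of the counting functions of one-dimensional operators on the lines. For fields homogeneous at infinity we find the asymptotics at the threshold $0$, for inverse-square potentials and, if the lines escape to infinity, for short-range potentials of any sign. If the kernel of the field has higher dimension, even the expected order of magnitude can fail.

## 1. Introduction

Consider the 3D Pauli operator $(\sigma\cdot(-i\nabla-\mu A))^2+V$. A strong field freezes the motion across the magnetic lines. As long as the motion along them is semiclassical, the eigenvalues are counted by the magnetic Weyl formula [Ivr], which is local and does not depend on the shape of the lines.

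This formula fails in two basic situations: when $V$ is fixed and $\mu\to\infty$, and at the threshold when $V$ decays like $|x|^{-2}$ or faster. To our knowledge, the asymptotics in these situations were known only if the direction of the field is constant, or becomes constant rapidly at infinity. We treat curved lines and arrive at a single rule:
$$N(\tau)\approx\frac{\mu}{2\pi}\int n(\tau;\gamma)\,d\Phi(\gamma).\tag{1.1}$$
Here $\gamma$ runs over the magnetic lines, $\Phi$ is the magnetic flux, and $n(\tau;\gamma)$ counts the eigenvalues of $-d^2/ds^2+V$ on $\gamma$. On recurrent lines the count is replaced by the density of states.

In Section 2 the spectral parameter is fixed and $\mu\to\infty$. We prove (1.1) for every smooth field (Theorem 2.1). The field may vanish on an arbitrary set, and its lines may be closed or chaotic.

In Section 3 we take $\mu=1$ and count the eigenvalues tending to $-0$ (Theorem 3.1). The field is homogeneous at infinity and $V$ decays like $|x|^{-p}$. For $p=2$ no other assumption is needed. For $p>2$ we assume that the lines escape, and the answer is the flux of the lines with $-\frac12\int_\gamma V\,ds>\sqrt{|\tau|}$.

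In Section 4 we show that it matters that the kernel of the field is one-dimensional. There is a smooth field of rank at most $8$ with many more than $\mu^4$ small eigenvalues (Theorem 4.1).

We obtain principal terms only, without remainder estimates. Earlier work is discussed in the Comments.

## 2. Asymptotics with fixed spectral parameter

### 2.1. The main theorem

Let $X$ be an oriented Riemannian manifold of dimension $d$, and $E$ a Hermitian Clifford module with a compatible connection. We use the convention $c(v)^*=c(v)$, $c(v)^2=|v|^2$. Let $L$ be a Hermitian line bundle with connection, locally $\mathrm d-iA$, and let $B=\mathrm dA$. These data are smooth. On $E\otimes L^\mu$ we consider
$$D=\sum_jc(e_j)P(e_j),\qquad P(v)=-i\nabla_v-\mu A(v),\qquad H=D^2+V,$$
where $V$ is real and continuous. The parameter $\mu$ is an integer unless $L$ is trivial. Let $N(\tau,\mu)$ be the number of eigenvalues of $H$ below $\tau$.

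Suppose that $\operatorname{rank}B\le2r$. Let $f_1\ge\dots\ge f_r\ge0$ be the intensities of $B$, and put
$$\nu=f_1\cdots f_r,\qquad X'=\{\nu>0\}.$$

For the main theorem let $d=2r+1$ and let $E$ be irreducible. The vector field $b$ defined by $\iota_b\mathrm{vol}=B^r/r!$ is smooth and divergence free, and $|b|=\nu$. For $d=3$ it is the usual magnetic field. The *magnetic lines* are the integral curves of $\mathbf t=b/\nu$, and the flow of $\mathbf t$ preserves $\nu\,dx$.

If $X$ is complete, almost every line is closed or infinite in both directions. Indeed, a half-line of finite length ends at a zero of $b$, and such lines fill a null set by the Poincaré recurrence theorem.

On a line $\gamma$ put $H_\gamma=-d^2/ds^2+V(\gamma(s))$. If $\gamma$ is closed, impose the Floquet condition whose multiplier is the holonomy of $L^\mu$ times the $\mu$-independent phase determined by (2.3) below. Let $e(x,\tau)$ be the diagonal value at $x$ of the kernel of $\mathbf 1(H_\gamma<\tau)$, where $\gamma\ni x$. Put
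$$\mathcal N(\tau,\mu)=(2\pi)^{-r}\int_{X'}e(x,\tau)\,\nu(x)\,dx.\tag{2.1}$$

**Theorem 2.1.** *Let $d=2r+1$ and let $B$ be any smooth field. Let either $X$ be closed, or $X=\mathbb R^d$ and $\tau<\liminf_{|x|\to\infty}V$. Then for every small $\varepsilon>0$, as $\mu\to\infty$,*
$$\mathcal N(\tau-\varepsilon,\mu)-o(1)\le\mu^{-r}N(\tau,\mu)\le\mathcal N(\tau+\varepsilon,\mu)+o(1).\tag{2.2}$$
*If the closed lines fill a null set, then $\mathcal N$ does not depend on $\mu$, and $N(\tau,\mu)=\mu^r\mathcal N(\tau)+o(\mu^r)$ at each continuity point of $\mathcal N$. If moreover $X$ is closed, $\mathcal N$ is continuous.*

### 2.2. Preliminary analysis

In Subsections 2.2–2.4 we work on $X'$. The corank $q=d-2r\ge0$ and the module $E$ are arbitrary, since Section 4 needs this.

The distribution $F=\operatorname{Ker}B$ is integrable, and we denote its leaves by $\gamma$. The polar decomposition of $B$ gives an orthogonal complex structure $J$ on $F^\perp$ with $B(v,Jv)>0$. Let $\Pi$ be the orthogonal projector onto
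$$E_0=\bigcap_{v\in F^\perp}\operatorname{Ker}c(v+iJv).$$
It commutes with $c(e)$ for $e\in F$, and $\Pi c(v)\Pi=0$ for $v\in F^\perp$. The Pauli term $\mathsf B=i\sum_{j<k}B_{jk}c(e_j)c(e_k)$ satisfies $\mathsf B\ge-\sum f_j+2f_r(1-\Pi)$.

For $e\in F$ and $v\in F^\perp$ put $S_ev=(\nabla_ve)^\perp$. The Bott connection $\nabla^\perp_e-S_e$ is flat and preserves $B$. Its holonomy is trivial on almost every leaf. Indeed, the holonomy pseudogroup is represented by countably many local diffeomorphisms $h$, and each set $\{y:h(y)=y,\ h'(y)\ne1\}$ is null.

On such a leaf, or on a plaque, choose a Bott-parallel frame $v_j$ of $F^\perp$ such that $B(v_j,v_k)=\omega_{jk}$ is the standard symplectic matrix. On $\mathbb R^{2r}\ni Y$ put
$$\varpi_j=\tfrac12\sum_k\omega_{kj}Y^k,\qquad\pi_j=-i\partial_j-\varpi_j,\qquad\pi'_j=-i\partial_j+\varpi_j,\qquad\pi(v)=\sum_j v^j\pi_j.$$
Then $[\pi_j,\pi_k]=i\omega_{jk}$ and $[\pi_j,\pi_k']=0$. Accordingly $L^2(\mathbb R^{2r})=\mathcal H'\otimes\mathcal H$, with $\pi'$ acting in $\mathcal H'$ and $\pi$ in $\mathcal H$.

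For $s\in\gamma$ let $\Lambda_s\subset\mathcal H$ be the line annihilated by all $\pi(v+iJ(s)v)$. Let $v^j$ be the dual coframe. The transverse operator $D_0=\sum c(v^j)\pi_j$ has kernel $\mathcal H'\otimes\Lambda_s\otimes E_0$, and its square is a harmonic oscillator. So on the orthogonal complement of the kernel it has an inverse, which preserves Schwartz functions and is smooth in $s$.

Let $\tilde\nabla$ be the connection on $\Lambda\otimes E_0\otimes L^\mu$ obtained by orthogonal projection. With an orthonormal frame $e_a$ of $F$, define
$$D_\gamma=\sum_ac(e_a)\bigl(-i\tilde\nabla_{e_a}-\tfrac12\operatorname{tr}JS_{e_a}\bigr),\qquad H_\gamma=D_\gamma^2+V.\tag{2.3}$$
This is a Dirac operator on $\gamma$. It depends on $\mu$ only through the flat bundle $L^\mu|_\gamma$. If $q=1$ and $E$ is irreducible, then $E_0$ is a line bundle on which $c(\mathbf t)=\pm1$, and $H_\gamma$ is the operator of Subsection 2.1.

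We also need a local form of (2.3). Take a symplectic frame of $F^\perp$ in which $J$ is standard, and let $\Gamma$ be the matrix of $\nabla^\perp$ in this frame. Trivialise $\Lambda$ by the metaplectic image of the standard Gaussian. The quadratic Hamiltonian $Q$ with $i[Q,\pi(v)]=\pi(\beta v)$ has mean $-\frac14\operatorname{tr}J\beta$ in the Gaussian. Here $\beta=\Gamma-S$, so
$$D_\gamma=\sum_ac(e_a)\bigl(-i\Pi\nabla_{e_a}-\tfrac14\operatorname{tr}J(\Gamma_{e_a}+S_{e_a})\bigr).\tag{2.4}$$

### 2.3. Quasimodes

Fix a unit Schwartz vector $\theta\in\mathcal H'$. Near a compact part of $\gamma$ use the coordinates $\exp_s(\sum y^jv_j)$, and trivialise $E$ and $L$ by parallel transport along the normal geodesics. For a section $u$ of $\Lambda\otimes E_0\otimes L^\mu$ put
$$(Iu)(s,y)=\mu^{r/2}\nu(s)^{1/2}\,(\theta\otimes u(s))(\sqrt\mu\,y),$$
multiplied by a fixed cut-off in $y$. Call a family $u=u_\mu$ *admissible* if it has fixed compact support and is bounded in $C^\infty$ in local parallel trivialisations of $L^\mu$.

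**Lemma 2.2.** *There is a linear map $I'$ such that, for admissible $u,u'$,*
$$(Iu,Iu')=(u,u')+o(1),\qquad\|I'u-Iu\|+\|DI'u-ID_\gamma u\|=O(\mu^{-1/2}).$$
*If $X$ is closed, $\gamma$ is complete, $V$ is smooth and $f\in C_c(\mathbb R)$, then*
$$(f(H)Iu,Iu)=(f(H_\gamma)u,u)+o(1).\tag{2.5}$$

*Proof.* The volume element is $\nu(s)^{-1}(1+O(y))\,d\gamma\,dy$, which gives the first relation.

Since the frame is Bott-parallel, vector fields tangent to $F$ have $y$-components $O(y^2)$. Hence $B(\partial_{s_a},\cdot)=O(y^2)$. In our gauge it follows that $A_a=O(y^3)$ and $A_j=\varpi_j(y)+O(y^2)$. With $Y=\sqrt\mu\,y$ we get
$$\nu^{-1/2}D\,\nu^{1/2}=\sqrt\mu\,D_0+D_1+O(\mu^{-1/2}),$$
$$D_1=\sum_ac(e_a)\bigl(-i\nabla_{e_a}-\tfrac i2e_a\log\nu\bigr)+\sum_{j,k}c(\nabla_{v_k}dy^j)Y^k\pi_j+\sum_jc(v^j)q_j(Y).$$
The $q_j$ are quadratic. The remainder is a first-order operator with coefficients polynomially bounded in $Y$.

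Let $\mathsf p$ be the projector onto $\operatorname{Ker}D_0$. We compute $\mathsf pD_1\mathsf p$. The last sum drops out because $\Pi c(v^j)\Pi=0$. In the middle sum,
$$\Pi c(\nabla_{v_k}dy^j)\Pi=-\sum_a(S_{e_a})^j_k\,c(e_a)\Pi.$$
In $\Lambda_s$ the mean of $\pi_j$ is $0$, and the mean of $\pi_l\pi_j$ is $\frac12(B(v_l,Jv_j)+i\omega_{lj})$. Since $\pi'_j-\pi_j=2\varpi_j$, the compression of $Y^k\pi_j$ to $\mathcal H'\otimes\Lambda_s$ is the scalar $\frac12(J^k_j+i\delta^k_j)$. So the middle sum gives
$$-\tfrac12\sum_ac(e_a)(\operatorname{tr}JS_{e_a}+i\operatorname{tr}S_{e_a}).$$
The frame $v_j$ has Riemannian volume $1/\nu$, so $e_a\log\nu=-\operatorname{tr}S_{e_a}$. The terms with $\operatorname{tr}S_{e_a}$ cancel, and $\mathsf pD_1(\theta\otimes u)=\theta\otimes D_\gamma u$.

Define $I'u$ as $Iu$, with $\theta\otimes u$ replaced by
$$\theta\otimes u-\mu^{-1/2}D_0^{-1}(1-\mathsf p)D_1(\theta\otimes u).$$
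This proves the second relation.

If $\gamma$ is complete, then $e^{itD_\gamma}u$ is admissible for bounded $t$, by finite propagation speed. Duhamel's formula gives $e^{itD}Iu=Ie^{itD_\gamma}u+o(1)$. Hence $g(D)Iu=Ig(D_\gamma)u+o(1)$ whenever $\hat g\in C_c^\infty$. Also $VIu=IVu+o(1)$.

By the Neumann series for the resolvent and the Stone–Weierstrass theorem, $f(H)$ is a norm limit of polynomials in $V$ and such operators $g(D)$. The same polynomials serve for all $\mu$ and for $H_\gamma$. This gives (2.5). ∎

### 2.4. Completeness of quasimodes

Let $w_j$ be a local orthonormal frame of $F^\perp$ with $w_{2j}=Jw_{2j-1}$, and put $Z_j=P(w_{2j-1})+iP(w_{2j})$.

**Lemma 2.3.** *For $u$ supported in a compact subset of $X'$ and $\mu\ge1$,*
$$\|Pu\|^2\le C(\|Du\|^2+\mu\|u\|^2),$$
$$\sum_a\|P(e_a)u\|^2+\sum_j\|Z_ju\|^2+\mu\|(1-\Pi)u\|^2\le C\sqrt\mu\,(\|u\|^2+\|Du\|^2).$$
*The constant is uniform over $C^\infty$-bounded families of fields with $f_r$ bounded below.*

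*Proof.* Lichnerowicz's formula $\|Du\|^2=\|Pu\|^2+\mu(\mathsf Bu,u)+O(\|u\|^2)$ gives the first bound. Integration by parts gives
$$\sum_j\|Z_ju\|^2=\sum_j\|P(w_j)u\|^2-\mu\Bigl(\sum_jf_j\,u,u\Bigr)+O(\|Pu\|\|u\|+\|u\|^2).$$
Combine these with the lower bound for $\mathsf B$. ∎

Take a Darboux chart $(s,y)\in\Sigma\times\mathcal Y$, where $\Sigma\subset\mathbb R^q$ is a cube and $A=\sum\varpi_j(y)\,dy^j$. Use half-densities and an orthonormal frame of $E$ in which $\Pi$ is constant. Let $\upsilon(s,z)$ be a smooth unit section of $\Lambda$ at the point $(s,z)$.

Let $\chi$ be a cut-off supported in the chart. For $z$ outside a convex compact neighbourhood of the $y$-projection of $\operatorname{supp}\chi$, we freeze all coefficients at the nearest point of that neighbourhood. Put
$$(\mathcal T_z\phi)(y)=\mu^{r/2}e^{i\mu\omega(z,y)/2}\phi(\sqrt\mu(y-z)),$$
so that $P_j\mathcal T_z=\sqrt\mu\,\mathcal T_z\pi_j$.

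Let $u_z(s)\in\mathcal H\otimes E$ be the partial inner product of $\mathcal T_z^*u(s,\cdot)$ with $\theta$. The coherent state resolution of the identity in $\mathcal H'$ reads
$$(\mu/2\pi)^r\int\|u_z\|^2dz=\|u\|^2,\qquad\text{and}\qquad(P_ju)_z=\sqrt\mu\,\pi_ju_z.\tag{2.6}$$
Further, if $|\phi(s,z,Y)|\le C\langle Y\rangle^{-2r-1}$, then Young's inequality gives
$$\mu^r\iint|(u(s,\cdot),\mathcal T_z\phi)|^2\,ds\,dz\le C\|u\|^2.\tag{2.7}$$

For an $E_0$-valued function $v(s)$ put $T_zv=\mathcal T_z(\theta\otimes\upsilon)\,v$. Let
$$(T^*u)(s,z)=(\mu/2\pi)^{r/2}(T_z^*u)(s).$$
By (2.6), $\|T^*u\|\le\|u\|$. Fix an orthonormal basis $v_1,v_2,\dots$ of $L^2(\Sigma;E_0)$ consisting of $C_c^\infty$ functions. Let $Q_k$ be the projector onto the first $k$ of them. By Rellich's theorem, $\|(1-Q_k)v\|\le\varepsilon_k\|v\|_{H^1}$ with $\varepsilon_k\to0$.

**Lemma 2.4.** *Let $M,\varepsilon>0$. For all large $k$, then all large $\mu$, and all $\psi$ with $\|\psi\|\le1$ and $\|D\psi\|\le M$,*
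$$\|\chi\psi\|^2-\varepsilon\le\|Q_kT^*\chi\psi\|^2\le\|\chi\psi\|^2.$$

*Proof.* Put $u=\chi\psi$.

(a) We show that $\|T^*u\|^2=\|u\|^2+o(1)$. By Lemma 2.3, $\|(1-\Pi)u\|=o(1)$. Expand $u_z(s)$ in the Hermite basis $\upsilon_\varsigma(s,z)$, $\varsigma\in\mathbb Z_+^r$, built on $\upsilon_0=\upsilon(s,z)$. By (2.6) and the bound for $\|Pu\|$, the terms with $|\varsigma|>n$ contribute $O(1/n)$ to $\|u\|^2$.

For a fixed $\varsigma\ne0$ write $\upsilon_\varsigma=(\sum_l\lambda^l\pi_l)^*\upsilon'$. Here $\lambda(s,z)$ is the $y$-component of one of the vectors $w_{2j-1}+iw_{2j}$. Then
$$(u_z,\upsilon_\varsigma)=\mu^{-1/2}\Bigl(\bigl(\textstyle\sum_l\lambda^l(s,z)P_lu\bigr)_z,\upsilon'\Bigr).$$
We measure this in $L^2(\mu^r\,ds\,dz)$. Replacing $\lambda(s,z)$ by $\lambda(s,y)$ costs $O(\mu^{-1/2})$, by (2.7). After the replacement we have $Z_ju$, up to derivatives along $F$ and bounded terms. So the whole expression is $O(\mu^{-1/4})$ by Lemma 2.3. Letting $n\to\infty$ proves (a).

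(b) We show that $T^*u$ is regular in $s$. In the chart,
$$D=\sum_ac(ds^a)(-i\partial_a)+\sum_jc(dy^j)P_j+O(1).$$
Apply $D$ to $Tv$, where $v(s,z)$ is a test function, and pair the result with $u$.

By (2.7), the terms of order zero, and those in which $\partial_a$ falls on $\upsilon$, are $O(\|v\|)$. So is the second sum: it vanishes if $c(dy^j)$ is frozen at $y=z$, and unfreezing brings a factor $\mu^{-1/2}Y$.

In the remaining terms replace $u$ by $\Pi u$, and freeze $\Pi c(ds^a)\Pi$ at $y=z$. Call the frozen matrices $\kappa^a(s,z)$. We get
$$\Bigl|\sum_a(T^*u,\kappa^a\partial_av)\Bigr|\le C\|v\|+o(1)\|\partial_sv\|.$$
The $\kappa^a$ are the Clifford matrices of the plaque, so $\sum\kappa^a\partial_a$ is uniformly elliptic in $s$. A parametrix gives $T^*u=u'+u''$, with $u'$ bounded in $L^2(dz;H^1(\Sigma))$ and $\|u''\|=o(1)$. Hence $\|(1-Q_k)T^*u\|\le C\varepsilon_k+o(1)$. ∎

The two constructions agree to leading order. Consider the plaque $y=z$ with the Bott-parallel frame $\partial_{y^j}^\perp$. The normal coordinates of Subsection 2.3 differ from $(s,y-z)$ by $O(|y-z|)$ in the first component and by $O(|y-z|^2)$ in the second. Parallel transport in $L^\mu$ along a normal geodesic is multiplication by $\exp(i\mu\omega(z,y)/2+O(\mu|y-z|^3))$. Therefore, for fixed $z$ and $v\in C_c^\infty(\Sigma)$,
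$$\|\chi T_zv-I(\chi\,\upsilon\otimes v)\|\to0,\tag{2.8}$$
where $v$ is regarded as a half-density on the plaque.

**Proposition 2.5.** (i) *Let $X$ be closed and $V$ smooth. Suppose that almost every leaf is complete and that $N(\tau,\mu)=O(\mu^r)$ for each $\tau$. Then for real $\chi\in C_c^\infty(X')$ and $0\le f\in C_c(\mathbb R)$,*
$$\mu^{-r}\operatorname{Tr}\chi f(H)\chi=(2\pi)^{-r}\int\chi^2\operatorname{tr}f(H_\gamma)(x,x)\,\nu\,dx+o(1).$$

(ii) *Let $V=0$ and $\tau>0$. In a Darboux chart let $k(z)$ be the number of Dirichlet eigenvalues of $D_\gamma^2$ below $\tau/2$ on the plaque $y=z$. Then the Dirichlet counting function of $D^2$ in the chart satisfies*
$$\liminf_{\mu\to\infty}\mu^{-r}N(\tau,\mu)\ge\tfrac12(2\pi)^{-r}\int k(z)\,dz.$$

*Proof.* (i) We may assume that $\chi$ is supported in one chart. Apply Lemma 2.4 to the eigenfunctions of $H$ and sum with the weights $f(\lambda_j)$. Up to an error $C\varepsilon$, the left-hand side equals
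$$(2\pi)^{-r}\int\sum_{l\le k}(f(H)\chi T_zv_l,\chi T_zv_l)\,dz.$$
By (2.8), (2.5) and dominated convergence, we may replace each term by $(f(H_\gamma)\chi v_l,\chi v_l)$, where we write $v_l$ for $\upsilon\otimes v_l$.

By interior elliptic estimates, $\chi f(H_\gamma)^{1/2}$ is Hilbert–Schmidt from $L^2(\gamma)$ to $H^1(\Sigma)$, uniformly in $z$ and $\mu$. So the terms with $l>k$ sum to $O(\varepsilon_k^2)$. The full sum is the trace over the plaque, and $d\gamma\,dz=\nu\,dx$.

(ii) Choose, measurably in $z$, orthonormal sections $v_l^z\in C_c^\infty(\Sigma)$, $l\le k(z)$, with $\|D_\gamma v^z_l\|^2<\tau/2$. By (2.6) and Bessel's inequality, for $0\le\chi\le1$,
$$(\mu/2\pi)^r\int\sum_l|(\psi,\chi T_zv^z_l)|^2dz\le\|\psi\|^2.$$
Sum this over the eigenfunctions $\psi$ with eigenvalues below $\tau$. If $\chi=1$ near the support of $v_l^z$, then by (2.8) and Lemma 2.2 at least $\frac12-o(1)$ of the squared norm of $\chi T_zv_l^z$ lies below $\tau$. Apply Fatou's lemma and let $\chi\uparrow1$. ∎

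### 2.5. Degenerations

We return to $d=2r+1$ and irreducible $E$. Let $X$ be closed, $\mathcal P=\mathbf 1(H<\tau)$ and $Z=X\setminus X'$.

**Lemma 2.6.** *We have $\operatorname{Tr}\mathcal P\le C\mu^r$ for $\mu\ge1$. For every $\varepsilon>0$ there is a neighbourhood $U$ of $Z$ such that $\limsup\mu^{-r}\operatorname{Tr}\mathbf 1_U\mathcal P\le\varepsilon$.*

*Proof.* On the range of $\mathcal P$ we have $\|D\psi\|\le C\|\psi\|$. Put $R=\mu^{1/3}$. Let $D^x$ be the Euclidean Dirac operator with the constant field $\mu B(x)$.

In normal coordinates at $x$ and the radial gauge, the errors are $O(|y|)$ in the Clifford matrices and $O(|y|^2)$ in $A$. Also $\|Pu\|\le C(\|Du\|+\sqrt\mu\|u\|)$. Hence, for $u$ supported within distance $C/R$ of $x$,
$$\|D^xu\|\le C(\|Du\|+R\|u\|).\tag{2.9}$$
From the Landau levels, $(D^x)^2\ge2\mu f_r(x)(1-\Pi(x))$. Also, the kernel of $\mathbf 1(|D^x|\le\rho)$ on the diagonal is at most
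$$C\rho\prod_j(\mu f_j(x)+\rho^2).\tag{2.10}$$

(a) We claim that
$$\|\mathbf 1_{B(x,2/R)}\mathcal P\|^2\le C(1+Rf)^{-1},\qquad f=f_r(x).\tag{2.11}$$
We may assume that $Rf$ is large. On $B(x,c_1f)$ with small $c_1$, we have $f_r\ge f/2$, and $\mathbf t$ and $\Pi$ vary by $O(c_1)$. So there is a coordinate $y^d$, vanishing at $x$, such that
$$c(dy^d)\ge\tfrac12-2(1-\Pi(x'))$$
on this ball, for any of its points $x'$.

Let $u$ be supported in the ball. Put $w=e^{-R|y^d|}$ and $h=R\int_0^{y^d}w$, so that $|h|\le1$. We use the identity
$$(c(dh)u,u)=2\operatorname{Im}(Du,hu).\tag{2.12}$$
Estimate the components $(1-\Pi(x'))u$ by (2.9) on balls of radius $1/R$, on which $w$ varies by a bounded factor. This gives
$$\frac R2\int w|u|^2\le2\|u\|\|Du\|+\frac{CR}{\mu f}\Bigl(\|Du\|^2+R^2\int w|u|^2\Bigr).$$
The last term is absorbed, since $R^2/(\mu f)=1/(Rf)$ is small.

Now take $u=\chi\psi$, where $\psi$ is a unit vector in the range of $\mathcal P$ and $\chi$ is a cut-off at scale $f$. Then $\|Du\|\le C/f$, and so $R\int w|u|^2\le C/f$. This proves (2.11).

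(b) Let $\chi$ be a cut-off to $B(x,2/R)$, and let $G=\mathbf 1(|D^x|\le MR)$. Then
$$\|\chi\psi\|^2\le\|G\chi\psi\|^2+(MR)^{-2}\|D^x\chi\psi\|^2.$$
Sum over an orthonormal basis of the range of $\mathcal P$. By (2.10) and (2.11), the first terms give at most
$$\|G\mathbf 1_{B(x,2/R)}\|_{HS}^2\|\chi\mathcal P\|^2\le C_MR^{-d}\,\frac{R\,\mu^{r-1}(\mu f+R^2)}{1+Rf}=C_M\mu^rR^{-d}.$$
Cover a set $S$ by such balls with bounded overlap, and use (2.9) for the second terms. If $S^+$ is the $3/R$-neighbourhood of $S$, we obtain
$$\operatorname{Tr}\mathbf 1_S\mathcal P\le C_M\mu^r\operatorname{vol}S^++CM^{-2}\operatorname{Tr}\mathcal P.\tag{2.13}$$
With $S=X$ and large $M$ this is the first assertion.

(c) The set $Z$ may have positive measure. Choose a compact $Z'\subset Z$ with $\operatorname{vol}(Z\setminus Z')<\delta$. We may assume that it consists of density points of the sets where $B$ has a given rank, and that the non-zero intensities are bounded below on it.

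At $x\in Z'$ the linear part $\beta$ of $B-B(x)$ is tangent to the manifold of skew matrices of that rank. So $\beta$ is a closed form vanishing on $\operatorname{Ker}B(x)\times\operatorname{Ker}B(x)$. By the Poincaré lemma along $\operatorname{Ker}B(x)$, it has a quadratic primitive vanishing on $\operatorname{Ker}B(x)$. This primitive has the form $\iota_\xi B(x)$ with a quadratic vector field $\xi$. After the substitution $y\mapsto y-\xi(y)$ we have $B=B(x)+O(|y|^2)$, uniformly on $Z'$.

In these coordinates (2.9) holds with $R'=\mu^{3/10}$ in place of $R$. Repeat (b) with $R'$ and the trivial bound $\|\chi\mathcal P\|\le1$. Since $f_r(x)=0$, the density (2.10) is $O(\mu^{r-1}R'^3)=o(\mu^r)$. So the $1/R'$-neighbourhood of $Z'$ contributes $o(\mu^r)$.

Let $S$ be the rest of $U=\{f_r<\delta'\}$. Then $S^+\subset\{f_r<2\delta'\}\setminus Z'$, which has volume at most $2\delta$ for small $\delta'$. Apply (2.13), choosing first $M$ and then $\delta$. ∎

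### 2.6. Proof of Theorem 2.1

Let $X$ be closed. Both sides of (2.2) are monotone in $V$, so we may assume that $V$ is smooth.

On a line of length $\ell\le\infty$ we have $e(x,\tau)\le C(1+1/\ell)$. A closed line through $x$ has length at least $c_1f_r(x)$, since $\mathbf t$ is nearly constant on $B(x,c_1f_r(x))$. Thus $e\nu$ is bounded, and small neighbourhoods of $Z$ contribute little to $\mathcal N$. By Lemma 2.6 they contribute little to $\mu^{-r}N$. Now (2.2) follows from Proposition 2.5(i).

Suppose that the closed lines fill a null set. A jump of $\mathcal N$ at $\tau$ equals $(2\pi)^{-r}\int e_\tau\nu\,dx$, where $e_\tau$ is the density of the eigenprojector. Its integral over each line is at most $1$. Averaging along the flow over a length $T$ shows that the jump is $O(1/T)$. So it vanishes.

Now let $X=\mathbb R^d$. Denote by $N_\Omega$ and $\mathcal N_\Omega$ the counting functions with Dirichlet conditions in $\Omega$ and in $\gamma\cap\Omega$ respectively.

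The function $\mathcal N$ is the trace of a spectral projector in the von Neumann algebra of the measured foliation [Con]. Therefore it obeys the variational principle [FK]: it is the supremum of the dimensions of measurable fields of subspaces on which $H_\gamma-\tau$ is negative. In particular, monotonicity and the IMS localisation formula apply to $\mathcal N$ as they do to $N$.

Let $\Omega'\Subset\Omega$ be bounded. Extend the data from $\Omega$ to a torus. Add to $V$ a large multiple of a non-negative function that vanishes on $\Omega'$ and equals $1$ outside a compact subset of $\Omega$. By monotonicity and IMS localisation, the counting functions on the torus lie between those of $\Omega'$ and $\Omega$. Hence
$$\mathcal N_{\Omega'}(\tau-\varepsilon,\mu)-o(1)\le\mu^{-r}N_\Omega(\tau,\mu),\qquad\mu^{-r}N_{\Omega'}(\tau,\mu)\le\mathcal N_\Omega(\tau+\varepsilon,\mu)+o(1).\tag{2.14}$$
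Finally, for a large ball $\Omega$, IMS localisation gives $N_\Omega(\tau)\le N(\tau)\le N_\Omega(\tau+\varepsilon)$, and likewise for $\mathcal N$. Together with (2.14) this proves (2.2). ∎

## 3. Asymptotics of small eigenvalues

### 3.1. The main theorem

Let $X=\mathbb R^d$, $d=2r+1$, $E=\mathbb C^{2^r}$ and $\mu=1$. Let $A$ be smooth and $V$ continuous. Assume that
$$A=A^0\ \text{ for }|x|\ge1,\qquad V=V^0+o(|x|^{-p}),$$
where $A^0$ and $V^0$ are positively homogeneous of degrees $m+1$ and $-p$. Assume that $m>-2$, and put $\alpha=r(m+2)$.

Up to an exact form, $A^0=\iota_xB^0/(m+2)$, and this form vanishes along the magnetic lines. So $A^0$ has zero integral over every closed line, and $\mathcal N_\Omega$ does not depend on $\mu$ for this field. For a potential $U$ let $\mathcal N^0[U](\tau)$ be the supremum of $\mathcal N_\Omega(\tau)$ over the annuli $\Omega=\{\delta<|x|<1/\delta\}$.

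We say that *the lines escape* if $\nu>0$ for $|x|\ge1$ and there is $a\in C^1(\mathbb R^d)$ with
$$|\nabla a|\le1,\qquad\mathbf t\cdot\nabla a\ge c_0>0\quad\text{for }|x|\ge1.\tag{3.1}$$
For example, this holds if $b_d\ge c_0|b|>0$. Under (3.1) the flux $\Phi$ is the measure on the lines of $B^0$ defined by $d\Phi\,ds=\nu\,dx$.

**Theorem 3.1.** *As $\eta\to+0$, the number $N(-\eta)$ of eigenvalues of $H$ below $-\eta$ has the following asymptotics.*

(i) *If $p=2$, then for every field as above*
$$N(-\eta)=(\varkappa+o(1))\,\eta^{-\alpha/2},\qquad\varkappa=\mathcal N^0[V^0](-1)<\infty.$$

(ii) *If $p>2$, $m\ge0$ and the lines escape, then*
$$N(-\eta)=(\varkappa+o(1))\,\eta^{-\alpha/(2p-2)},\qquad\varkappa=(2\pi)^{-r}\,\Phi\Bigl\{\gamma:-\tfrac12\int_\gamma V^0ds>1\Bigr\}<\infty.$$

*No assumption is made on the sign of $V$.*

### 3.2. Rescaling and the case $p=2$

Substitute $x\mapsto Rx$ with $R\to\infty$. The Dirac operator becomes $R^{-1}D$, where from now on $D$ has the potential $\mu A^0$ for $|x|\ge1/R$, with $\mu=R^{m+2}$. Put $W=(|x|^2+R^{-2})^{-1}$.

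By Lemma 2.6 and scaling, the Dirichlet operator $D^2$ on a shell $|x|\asymp\rho$ with $\rho\gtrsim1/R$ has at most
$$C_K\mu^r\rho^\alpha\quad\text{eigenvalues below }K\rho^{-2}.\tag{3.2}$$
The same holds for the ball of radius $\rho\asymp1/R$, where $\mu^r\rho^\alpha\asymp1$. We regard this ball as the last shell.

A dyadic partition of unity has IMS error $O(W)$. Summing (3.2) over the shells, we get for large $R$
$$\begin{aligned}&N\bigl(D^2-KW-K'W\mathbf 1_{|x|<2\delta}<-M\bigr)\le\mu^r\bigl(C_KM^{-\alpha/2}+C_{K+K'}\delta^\alpha\bigr),\\&N_{\{|x|<2\delta\}}(D^2-KW<0)\le C_K\mu^r\delta^\alpha.\end{aligned}\tag{3.3}$$

**Proposition 3.2.** *Let $U_R$ be continuous, $|U_R|\le KW$, and $U_R\to U$ locally uniformly on $\mathbb R^d\setminus0$. If $\tau<\tau+\varepsilon<0$, then all limit points of $\mu^{-r}N(D^2+U_R<\tau)$ lie between $\mathcal N^0[U](\tau-\varepsilon)$ and $\mathcal N^0[U](\tau+\varepsilon)$. These numbers are finite.*

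*Proof.* The lower bound follows from (2.14) on annuli. With (3.3) it gives the finiteness.

For the upper bound, localise to $\{|x|<2\delta\}$, to $\Omega=\{\delta<|x|<2\rho\}$ and to $\{|x|>\rho\}$. For large $\rho$ the third region contributes nothing, and the IMS error at the outer cut is below $\varepsilon/3$. The first region contributes $O(\mu^r\delta^\alpha)$.

The error at the inner cut is at most $\mathcal E=CW\mathbf 1_{|x|<2\delta}$. For $0<t<1$ write, on $\Omega$,
$$D^2+U_R-\mathcal E-\tau-\tfrac\varepsilon3=(1-t)\bigl(D^2+U_R-\tau-\tfrac{2\varepsilon}3\bigr)+t\bigl(D^2+U_R-\mathcal E/t+M\bigr),$$
where $M=\varepsilon/(3t)-\tau-2\varepsilon/3$. The number of negative eigenvalues of a sum is at most the sum of the numbers for its terms.

By (2.14), the first term has at most $\mu^r(\mathcal N^0[U](\tau+\varepsilon)+o(1))$ of them. By (3.3), the second has at most $\mu^r(C_KM^{-\alpha/2}+C_t\delta^\alpha)$. Let $\delta\to0$ and then $t\to0$. ∎

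*Proof of Theorem 3.1(i).* Take $R=\eta^{-1/2}$, $U_R=R^2V(R\,\cdot)$ and $\tau=-1$. By homogeneity $\mathcal N^0[V^0](\tau)=\varkappa|\tau|^{-\alpha/2}$, which is continuous. Apply Proposition 3.2. ∎

### 3.3. Fast decaying potential

*Proof of Theorem 3.1(ii).* Take
$$R=\eta^{-1/(2p-2)},\qquad\epsilon=R^{2-p},\qquad U_R=R^pV(R\,\cdot),$$
so that $|U_R|\le CW^{p/2}$. Then $N(-\eta)=N(D^2+\epsilon U_R<-\epsilon^2)$. This is the maximal dimension of a subspace on which
$$-(U_R\psi,\psi)>Q(\psi):=\epsilon\|\psi\|^2+\epsilon^{-1}\|D\psi\|^2.$$
The eigenfunctions now extend along the lines to the distance $1/\epsilon$, which is a power of $\mu$. So Theorem 2.1 does not apply directly. We reduce the problem to a fixed $\epsilon$, using the fact that low-energy states move along the lines in one direction only.

We may assume that $a(0)=0$, and we replace $a$ by $a(R\,\cdot)/R$. Changing the signs of $\mathbf t$ and $a$ if necessary, we have $c(\mathbf t)=1$ on $E_0$.

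(a) *Positivity of the current.* There is a subspace $\mathcal K$ of codimension $O(1)$ such that, for $\psi\in\mathcal K$ and every bounded weight $w=w(a)>0$ with $|w'|\le2w$,
$$(w\,c(da)\psi,\psi)\ge\frac{c_0}4\int w|\psi|^2-\int w|D\psi|^2.\tag{3.4}$$
Indeed, by (3.1), $c(da)\ge c_0/2-C(1-\Pi)$ for $|x|\ge1/R$. Apply Lemma 2.3 to balls of radius $\frac14\min(|x|,1)$, rescaled to unit size. Since $m\ge0$, the rescaled field is large if $|x|\ge K/R$ with large $K$.

So on these balls $\int|(1-\Pi)\psi|^2$ is at most an arbitrarily small multiple of $\int(|\psi|^2+|D\psi|^2)$ over the doubled ball. By (3.2), the same bound holds for $\int_{|x|\le K/R}|\psi|^2$, provided $\psi$ is orthogonal to $O(1)$ suitable functions. Summation with the weight $w$ gives (3.4).

Combine (3.4) with (2.12), taking $w=\langle a\rangle^{-2}$ and $h=\int_0^aw$. This gives
$$\int\langle a\rangle^{-2}|\psi|^2\le CQ(\psi),\qquad\psi\in\mathcal K.\tag{3.5}$$

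(b) *Cutting off the potential.* Fix $\sigma>0$. Since $|a|\le|x|$, (3.5) gives
$$\int_{|x|>\rho}|U_R||\psi|^2\le C\rho^{2-p}Q(\psi).$$
Near the origin let $m_k$ be the integral of $|\psi|^2$ over the shell $|x|\asymp2^{-k}$. Let $\vartheta>0$ be small. By (3.2), on a subspace of codimension $C_\vartheta\mu^r2^{-k\alpha}$,
$$m_k\le\vartheta\Bigl(m_{k-1}+m_k+m_{k+1}+4^{-k}\int|D\psi|^2\Bigr).$$
The last integral is over the same three shells.

Let $\delta<\delta_1$. Multiply by $2^{kp}\min(1,\delta2^k)$ and sum over $1/R\lesssim2^{-k}\le\delta_1$. For small $\vartheta$, all masses on the right except the outermost one are absorbed. The outermost one is bounded by (3.5). Also $2^{k(p-2)}\le C/\epsilon$. Thus
$$\int_{|x|<\delta}|U_R||\psi|^2\le C(\delta\delta_1^{-p-1}+\vartheta)\,Q(\psi)$$
on a subspace of codimension $C_\vartheta\mu^r\delta_1^\alpha+O(1)$.

Choose $\vartheta$, then $\delta_1$, then $\delta$ and $\rho$. Let $0\le\zeta\le1$ be any function in $C_c^\infty(\mathbb R^d\setminus0)$ that equals $1$ for $\delta\le|x|\le\rho$, and put $U=\zeta V^0$. For large $R$,
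$$|((U_R-U)\psi,\psi)|\le\sigma Q(\psi)$$
on a subspace of codimension at most $\sigma\mu^r$.

Take $\chi\in C_c^\infty$ equal to $1$ on $\operatorname{supp}U$, and put
$$K_\epsilon=\chi\,\epsilon(D^2+\epsilon^2)^{-1}\chi.$$
Let $n_\epsilon(\lambda)$ be the number of eigenvalues of $-K_\epsilon^{1/2}UK_\epsilon^{1/2}$ above $\lambda$. By the Birman–Schwinger principle,
$$n_\epsilon(1+\sigma)-\sigma\mu^r\le N(-\eta)\le n_\epsilon(1-\sigma)+\sigma\mu^r.\tag{3.6}$$

(c) *Dependence on $\epsilon$.* In this step $\epsilon$ is any small positive number. Let $\psi=(D-i\epsilon)^{-1}\chi f$, and suppose that $\psi\in\mathcal K$. This imposes $O(1)$ linear conditions on $f$.

Take $w=\langle a_+\rangle^{-2}\langle ta_-\rangle^{-2}$ with $0<t<1$, and $h=-\int_a^\infty w\le0$. Then
$$\operatorname{Im}(D\psi,h\psi)=\operatorname{Im}(\chi f,h\psi)+\epsilon(\psi,h\psi)\le C\|f\|\|\chi\psi\|.$$
By (2.12) and (3.4), $\int w|\psi|^2\le C\|f\|^2$. Let $t\to0$, and use $\epsilon\|\psi\|^2=|\operatorname{Im}(\chi f,\psi)|$. We obtain
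$$\|\chi\psi\|+\|\mathbf 1_{a\le0}\psi\|\le C\|f\|,\qquad\|\psi\|\le C\epsilon^{-1/2}\|f\|.$$
The same bounds hold for $(D+i\epsilon)^{-1}\chi f$, with $\mathbf 1_{a\ge0}$ in place of $\mathbf 1_{a\le0}$. In particular, $K_\epsilon$ is $O(1)$ modulo an operator of rank $O(1)$.

For $\epsilon\le\epsilon'\le2\epsilon$ the resolvent identity expresses the matrix elements of $\chi\bigl((D-i\epsilon')^{-1}-(D-i\epsilon)^{-1}\bigr)\chi$ as
$$i(\epsilon'-\epsilon)\bigl((D-i\epsilon')^{-1}\chi f,\ (D+i\epsilon)^{-1}\chi g\bigr).$$
Split this inner product at $a=0$. On each side one factor is $O(1)$ and the other is $O(\epsilon^{-1/2})$. Hence $K_{\epsilon'}-K_\epsilon$ is $O(\epsilon^{1/2})$ modulo rank $O(1)$.

Now sum dyadically from $\epsilon=R^{2-p}$ to a fixed $\epsilon_0$. We find that $K_\epsilon-K_{\epsilon_0}$ is $O(\epsilon_0^{1/2})$ modulo rank $O(\log R)$.

Remove the $O(1)$ large eigenvalues of both operators, and approximate the square root by a polynomial. For small $\epsilon_0$ it follows that $K_\epsilon^{1/2}UK_\epsilon^{1/2}$ and $K_{\epsilon_0}^{1/2}UK_{\epsilon_0}^{1/2}$ differ by at most $\sigma$ in norm, modulo rank $O(\log R)$. Thus (3.6) holds with $n_{\epsilon_0}(1\pm2\sigma)$ and $2\sigma\mu^r$.

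(d) *Passage to the lines.* The lines meeting the ball of radius $\rho$ have flux $O(\rho^\alpha)$. In particular, those reaching the origin form a null set. By (3.1), the length of an arc of a line is at most $c_0^{-1}$ times its chord.

We have $n_{\epsilon_0}(\lambda)=N(D^2+\epsilon_0U/\lambda<-\epsilon_0^2)$, so Proposition 3.2 applies. It reduces $\mu^{-r}n_{\epsilon_0}(\lambda)$ to $(2\pi)^{-r}$ times the $\Phi$-integral of the corresponding count on $\gamma$. The arbitrarily small change of the spectral parameter is absorbed in $\sigma$.

On $\gamma$ the analogue of $K_{\epsilon_0}$ has the kernel
$$\tfrac12\chi(s)e^{-\epsilon_0|s-s'|}\chi(s').$$
As $\epsilon_0\to0$ it tends to an operator of rank one. So the count on $\gamma$ is uniformly bounded, and it tends to $1$ or $0$ according as $-\frac12\int_\gamma U\,ds$ is greater or less than $\lambda$.

Let $\epsilon_0\to0$ and then $\zeta\uparrow1$. On a line at distance $\rho$ from the origin, $\int_\gamma|V^0|\,ds\le C\rho^{1-p}$. So only lines of finite total flux take part, and dominated convergence applies. By homogeneity,
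$$(2\pi)^{-r}\Phi\Bigl\{-\tfrac12\int_\gamma V^0ds>\lambda\Bigr\}=\varkappa\lambda^{-\alpha/(p-1)},$$
which is continuous in $\lambda$. Let $\sigma\to0$ and recall that $\mu^r=\eta^{-\alpha/(2p-2)}$. ∎

### 3.4. Discussion

**Example 3.3.** Let $d=3$ and $p>2$. For $|x|\ge1$ let
$$b=(-\lambda x_2/|x|,\ \lambda x_1/|x|,\ 1),\qquad V=-|x|^{-p}.$$
The lines wind around the cylinders $x_1^2+x_2^2=\mathrm{const}$, and $d\Phi=dx_1dx_2$. Theorem 3.1(ii) gives
$$N(-\eta)\sim\frac12\Bigl(\frac{C_{p,\lambda}}{\sqrt\eta}\Bigr)^{2/(p-1)},\qquad C_{p,\lambda}=\frac12\int_{\mathbb R}(1+t^2)^{-p/2}\Bigl(1+\frac{\lambda^2}{1+t^2}\Bigr)^{1/2}dt.$$
For $\lambda=0$ this is the known constant-field asymptotics. Twisting the lines increases the coefficient.

**Problem 3.4.** Find the asymptotics for $p>2$ when the trapped lines have positive flux. Our proof does not cover this case.

## 4. Kernel of higher dimension

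If $X=X'$ is closed, Lemma 2.4 and a partition of unity give $N(\tau,\mu)=O(\mu^r)$, because $\|Q_kT^*\chi\|_{HS}^2=O(\mu^r)$. By Lemma 2.6, the same bound holds for every field if $d=2r+1$. One might expect it whenever $\operatorname{rank}B\le2r$.

This is false. The term $\operatorname{tr}JS$ in (2.4) is a magnetic potential on the leaves, and it can be strong where the rank drops.

**Theorem 4.1.** *On the torus $\mathbb T^{28}$ there are a smooth metric and a smooth exact field of rank at most $8$ such that, for the spinor bundle, $V=0$ and every $\tau>0$,*
$$\mu^{-4}N(\tau,\mu)\to\infty\quad\text{as }\mu\to\infty.$$

*Proof.* In a coordinate box use variables $x,x'\in\mathbb R^4$ and symmetric $4\times4$ matrices $\varphi,\psi$, with $\psi$ near the identity. Let the metric there be
$$\psi^{-1}dx\cdot dx+\psi\,dx'\cdot dx'+\operatorname{tr}d\varphi^2+\operatorname{tr}d\psi^2.$$
For $0<t<1$ consider
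$$B_t=\sum_{j\le4}dx_j\wedge dG_j,\qquad G=tx'+\varphi x.$$
The leaves are the level sets of $(x,G)$. Take those with $x=t\xi$ and $G=t\zeta$, where $|\xi|,|\zeta|\le c_1$. Their transverse symplectic measure is $t^8d\xi\,d\zeta$. They are the graphs $x'=\zeta-\varphi\xi$ over a fixed cube $\Sigma\ni(\varphi,\psi)$ of dimension $20$.

The metric does not depend on $x$ and $x'$. Along such a plaque, $B_t/t$ does not depend on $t$. Hence neither do the induced metric, $J$, $E_0$, $\Pi\nabla$ and $\Gamma$.

The distribution $F$ is spanned by the fields $\partial_\psi$ and $h\cdot\partial_\varphi-t^{-1}(hx)\cdot\partial_{x'}$, with $h$ symmetric. So $S=S'+t^{-1}S''$, where $S'$ and $S''$ are independent of $t$. By (2.4),
$$D_\gamma=D_\xi-t^{-1}c(\kappa_\xi),\qquad\kappa_\xi=\tfrac14\operatorname{tr}JS'',$$
where $D_\xi$ is a Dirac operator on $\Sigma$ independent of $t$.

For $\xi=0$ and a normal vector $(v,v')$ in the $(x,x')$ directions, we have
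$$J(v,v')=(-\psi v',\psi^{-1}v),\qquad S''_h(v,v')=(0,-hv),$$
and $S''$ vanishes in the $\psi$ directions. Therefore $\kappa_0=\frac14\operatorname{tr}(\psi\,d\varphi)$. Its differential is symplectic on $\Sigma$, and by continuity so is $d\kappa_\xi$ for small $\xi$.

Thus $D_\gamma$ is itself a Dirac operator with a field of full rank $20$ and strength $1/t$. Apply Proposition 2.5(ii) to it with $q=0$, when the plaques are points and $k\ge1$. It shows that the Dirichlet operator $D_\gamma^2$ on $\Sigma$ has at least $c\,t^{-10}$ eigenvalues below $\tau/2$ for small $t$.

Now apply Proposition 2.5(ii) to the field $aB_t$ with $a>0$. The operators $D_\gamma$ do not depend on $a$, and the transverse measure acquires the factor $a^4$. By Fatou's lemma in $(\xi,\zeta)$,
$$\liminf_{\mu\to\infty}\mu^{-4}N(\tau,\mu)\ge c\,a^4t^{-2}\quad\text{for small }t.\tag{4.1}$$
This uses the field only in a fixed box of the variables $(x',\varphi,\psi)$ and for $|x|\le c_1t$.

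Finally, take distinct points $x^{(k)}\to0$ and disjointly supported cut-offs $\chi_k$, each equal to $1$ near the product of $\{x^{(k)}\}$ with this box. Put
$$A=\sum_ka_k\sum_{j\le4}\chi_k\,(x-x^{(k)})_j\;d\Bigl(\chi_k\bigl(t_kx'+\varphi(x-x^{(k)})\bigr)_j\Bigr).$$
Choose $a_k>0$ decreasing so fast that $A$ is smooth for all $t_k\in(0,1)$. The rank of $dA$ is at most $8$ everywhere. Then choose $t_k$ so small that (4.1) gives a lower bound $k$ for $\tau=1/k$. The theorem follows. ∎

**Problem 4.2.** Find the smallest corank for which the bound $O(\mu^r)$ can fail.

## Comments

The strong-field limit with fixed $V$ was found by G. Raikov for constant fields [Rai2] and for fields of constant direction [Rai3]. Theorem 2.1 removes the restriction on the direction and allows zeros.

For constant fields, the threshold asymptotics go back to A. Sobolev [Sob], H. Tamura [Tam] and G. Raikov [Rai1]. A. Iwatsuka and H. Tamura [IT] treated variable fields of constant direction.

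V. Ivrii [Ivr] obtained asymptotics with sharp remainders for the Schrödinger and Schrödinger–Pauli operators. His results cover variable direction for $p<2$. For $p\ge2$ they require a field that stabilises to a constant one. He also asked whether the principal part survives when the integral of the potential along the lines is not of one sign. Theorem 3.1(ii) gives this for the Pauli operator with asymptotically homogeneous data.

Semiclassical results for variable direction are due to L. Erdős and J. P. Solovej [ES] and to A. Balinsky, W. Evans and R. Lewis [BEL], among others. N. Savale [Sav] proved a trace formula for the Dirac operator with a non-resonant contact field of constant intensities. The quantity $\operatorname{tr}JS$ also appears in his formula for the eta invariant.

Fields of full rank were treated by J.-P. Demailly [Dem]. Degenerate fields with a foliated kernel were considered by T. Bouche [Bou], and magnetic wells of constant rank by L. Morin [Mor]. A trace over a foliation appears in Yu. Kordyukov's adiabatic Weyl formula for Riemannian foliations [Kor].

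Several of our tools are borrowed. Lemma 2.3 is the usual estimate for high powers of a line bundle [MM]. The normal rescaling in Lemma 2.2 follows [BL]. The use of (2.12) with a monotone weight is the positive commutator method [Lav].
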